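\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Pm}{\mathcal{P}^-_{\lambda,\Lambda}}
\newcommand{\Pp}{\mathcal{P}^+_{\lambda,\Lambda}}

\begin{document}

\title{A short proof of global $W^{2,\delta}$ estimates for singular fully nonlinear elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the global $W^{2,\delta}$ estimates of D.~Li and Z.~Li for singular fully nonlinear elliptic inequalities with bounded right hand side. One quadratic test function shows that the map from contact points to vertices of touching paraboloids barely increases volume wherever a much flatter paraboloid also touches. A single comparison of volumes then gives the estimate. The proof needs no covering argument, regularization, area formula or induction.
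\end{abstract}

\section{Introduction}

This paper gives a new proof of global $W^{2,\delta}$ estimates for viscosity solutions of
\begin{equation}\label{eq.main}
|Du|^{-\gamma}\Pm(D^2u)-|Du|^{1-\gamma}\leq f
\leq |Du|^{-\gamma}\Pp(D^2u)+|Du|^{1-\gamma}
\end{equation}
in the open unit ball $B_1\subset\R^n$. Here $0\leq\gamma<1$, the function $f$ is bounded and continuous, and $\mathcal{P}^\pm_{\lambda,\Lambda}$ are Pucci's operators with constants $0<\lambda\leq\Lambda$.

These inequalities cover uniformly elliptic equations and the $p$-Laplace equation with $1<p\leq2$. In the uniformly elliptic case, the interior estimate is due to F.-H.~Lin \cite{Lin} for linear equations and to L.~A.~Caffarelli \cite{Caf} for viscosity solutions (see also \cite{CC}). D.~Li and Z.~Li \cite{LL} proved the global estimate for \eqref{eq.main} by the sliding method of X.~Cabr\'e \cite{Cab} and O.~Savin \cite{Sav}. They localize with a barrier, prove a density estimate by inf-convolution and the area formula, and iterate a covering lemma.

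C.~Mooney \cite{Moo} removed the localization and the covering, for the inequality $\Pm(D^2u)\leq0$. His is the simplest earlier proof of a global estimate that we know. He takes the envelope of the paraboloids of opening $2^k$ below $u$, and lifts paraboloids of opening $2^{k+1}$ tangent to it. He shows that their contact points are new and that their vertex set is large. He then applies inf-convolution and the area formula, and closes an induction on $k$ by a dichotomy at the boundary. T.~M.~Nascimento and E.~V.~Teixeira \cite{NT} recently refined this scheme to find the sharp interior exponent in the plane.

\medskip

Our argument does not look for new contact points. Let $\Theta(x)$ be the least opening of a paraboloid touching $u$ from below at $x$. The paraboloids of opening $t$ touch on $\{\Theta\leq t\}$, and their vertices fill $B_1$ except for a layer of width $t^{-1/2}$. The map from contact points to vertices stretches lengths at $x$ by at most $1+C\Theta(x)/t$. Comparing volumes, and keeping the leading constant $1$, we find
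\begin{equation}\label{eq.idea}
|\{\Theta>t\}|\leq \frac{C}{\sqrt t}+\frac Ct\int_{\{\Theta\leq t\}}\Theta\,dx .
\end{equation}
One integration in $t$ now bounds $\int\Theta^\delta$. The bound on the stretching comes directly from the definition of viscosity solution, and the comparison of volumes uses only that an $\ell$-Lipschitz map multiplies volume by at most $\ell^n$.

Several ingredients have precedents. The comparison of contact points with vertices comes from \cite{Cab,Sav}, and our contact sets are those of \cite{LL}. Lemma~\ref{le.lip} is a variant of the $C^{1,1}$ bound for the convex envelope at contact points \cite[Chapter~3]{CC}, and it quantifies the absence of corners used in \cite[Lemma~3.1]{Moo}. For the Laplacian the vertex map has Jacobian at most $1$, and the comparison of volumes, which then has no integral term, is known; see G.~Cassese \cite[Lemma~4.1]{Cas}. Within Mooney's scheme, \cite{NT} already keeps track of the opening of first contact and integrates over all openings. Our integration of \eqref{eq.idea} is the absorption argument familiar from Gehring's lemma \cite{Geh}. What we add is that \eqref{eq.idea} holds for \eqref{eq.main} by a direct argument, and that it suffices. We do not optimize the exponent, and those of \cite{Moo,NT} are better in their setting.

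\medskip

We prove the following statement, which is \cite[Theorem~1.1]{LL}.

\begin{theorem}\label{th.main}
There is $\sigma=\sigma(n,\lambda,\Lambda)>0$ with the following property. If $0\leq\gamma<1$, $f\in C^0\cap L^\infty(B_1)$ and $u\in C^0(\overline{B_1})$ is a viscosity solution of \eqref{eq.main} in $B_1$, then for every $\delta\in(0,\sigma)$ we have $u\in W^{2,\delta}(B_1)$ and
\[
\norm{u}_{W^{2,\delta}(B_1)}\leq C(n,\lambda,\Lambda,\delta)
\left(\norm{u}_{L^\infty(B_1)}+\norm{f}_{L^\infty(B_1)}^{\frac1{1-\gamma}}\right).
\]
\end{theorem}

\begin{remark}
The proof also works in any open set $\Omega\subset B_1$ such that $|\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)\leq\rho\}|\leq N\rho$ for all $\rho>0$, for instance in a Lipschitz domain. The constant $C$ then depends also on $N$. One touches $u$ in $\Omega$ and keeps the vertices in $\overline{B_1}$. In Lemma~\ref{le.lip} one replaces $1-|x_0|$ by $\operatorname{dist}(x_0,\partial\Omega)$, and in Lemma~\ref{le.tail} one replaces $n|B_1|$ by $N$.
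\end{remark}

Section~\ref{se.pre} fixes the notation and recalls two facts from real analysis. Section~\ref{se.proof} reduces Theorem~\ref{th.main} to a normalized statement and proves it.

\section{Preliminaries}\label{se.pre}

We write $B_r(x)$ for the open ball with center $x$ and radius $r$, $B_r$ for $B_r(0)$, and $|E|$ for the Lebesgue outer measure of $E$.

Let $u\in C^0(\overline{B_1})$ and $\kappa\geq1$. We call $(x,y)\in B_1\times\overline{B_1}$ a \emph{$\kappa$-contact pair} if
\begin{equation}\label{eq.pair}
u(z)\geq P(z):=u(x)+\kappa(y-x)\cdot(z-x)-\frac\kappa2|z-x|^2
\quad\text{for all }z\in\overline{B_1}.
\end{equation}
The paraboloid $P$ differs from $-\frac\kappa2|z-y|^2$ by a constant, so it has opening $\kappa$ and vertex $y$. Thus \eqref{eq.pair} says that $x$ minimizes $u+\frac\kappa2|\cdot-y|^2$ on $\overline{B_1}$. The \emph{contact set} $T^-_\kappa$ consists of the first entries of the $\kappa$-contact pairs. We denote the contact set of $-u$ by $T^+_\kappa$, and put $T_\kappa:=T^-_\kappa\cap T^+_\kappa$.

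Increasing the opening in \eqref{eq.pair} while keeping the slope at $x$ lowers $P$. Since $\overline{B_1}$ is convex, it follows that if $(x,y)$ is a $\kappa$-contact pair and $t\geq\kappa$, then
\begin{equation}\label{eq.mono}
\left(x,\ x+\frac\kappa t(y-x)\right)\ \text{is a $t$-contact pair.}
\end{equation}
For $x\in B_1$ define
\[
\Theta(x)=\Theta_u(x):=\inf\{\kappa\geq1: x\in T^-_\kappa\}\in[1,\infty].
\]
The vertices range over a compact set, so $T^-_\kappa$ is closed in $B_1$ and the infimum is attained when it is finite. Hence $T^-_t=\{\Theta\leq t\}$ for $t\geq1$, and $\Theta$ is measurable.

For a symmetric matrix $X$ with eigenvalues $e_i$, Pucci's operators are
\[
\Pm(X):=\lambda\sum_{e_i>0}e_i+\Lambda\sum_{e_i<0}e_i,
\qquad \Pp(X):=-\Pm(-X).
\]
If $u$ is a viscosity solution of \eqref{eq.main}, then so is $-u$, with $-f$ in place of $f$. When $|f|\leq1$, the first inequality in \eqref{eq.main} has the following consequence: if $\varphi\in C^2$, $u-\varphi$ has a local minimum at $z\in B_1$, and $D\varphi(z)\neq0$, then
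\begin{equation}\label{eq.visc}
\Pm(D^2\varphi(z))\leq|D\varphi(z)|+|D\varphi(z)|^\gamma .
\end{equation}
We use the equation only in this way. In particular, it does not matter which convention is adopted for test functions with vanishing gradient.

As usual for $\delta<1$, the derivatives in $W^{2,\delta}$ are pointwise ones. A function is \emph{twice differentiable} at $x$ if it agrees with a polynomial of degree at most two up to $o(|z-x|^2)$ as $z\to x$; this polynomial defines its gradient and Hessian at $x$. Then $u\in W^{2,\delta}(B_1)$ means that $u$ is twice differentiable a.e.\ and
\[
\norm{u}_{W^{2,\delta}(B_1)}^\delta:=\int_{B_1}\left(|u|^\delta+|Du|^\delta+|D^2u|^\delta\right)dx<\infty .
\]
The next classical theorem plays no part in the estimate of $\Theta$. It serves only to show, at the end, that these derivatives exist.

\begin{lemma}[Alexandrov; see {\cite[Theorem~6.9]{EG}}]\label{le.alex}
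A finite convex function on an open ball is twice differentiable almost everywhere.
\end{lemma}

Finally, recall that an $\ell$-Lipschitz map from a subset of $\R^n$ into $\R^n$ multiplies outer measure by at most $\ell^n$ (see \cite[Chapter~2]{EG}). We need a pointwise form of this fact. Call $\Phi:E\to\R^n$ \emph{pointwise $\ell$-Lipschitz} if for each $x\in E$ there is $\rho>0$ such that $|\Phi(x')-\Phi(x)|\leq\ell|x'-x|$ for all $x'\in E\cap B_\rho(x)$.

\begin{lemma}\label{le.vol}
If $E\subset\R^n$ is measurable and $\Phi:E\to\R^n$ is pointwise $\ell$-Lipschitz, then $|\Phi(E)|\leq\ell^n|E|$.
\end{lemma}

\begin{proof}
Let $F_k$ be the set of $x\in E$ for which $\rho=1/k$ works. Partition $\R^n$ into congruent half-open cubes $Q$ of diameter less than $1/k$. Then $\Phi$ is $\ell$-Lipschitz on each $F_k\cap Q$, so $|\Phi(F_k)|\leq\ell^n\sum_Q|E\cap Q|=\ell^n|E|$. The sets $\Phi(F_k)$ increase to $\Phi(E)$, and Lebesgue outer measure is continuous along increasing sequences.
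\end{proof}

\section{Global $W^{2,\delta}$ estimates}\label{se.proof}

Throughout this section,
\[
A:=2+\frac{2(n-1)\Lambda+7}{\lambda},\qquad L:=8A,\qquad K:=2(1+L)^n,\qquad \sigma:=\frac1{K+1}.
\]
Note that $\sigma<1/4$. Here is the normalized form of the theorem.

\begin{lemma}\label{le.norm}
Let $\gamma$, $f$ and $u$ be as in Theorem~\ref{th.main}, with $|u|\leq1/4$ and $|f|\leq1$. Then for $0<\delta<\sigma$,
\begin{equation}\label{eq.theta}
\int_{B_1}\Theta^\delta\,dx\leq\frac{(n+1)|B_1|}{1-\delta/\sigma}.
\end{equation}
Moreover, $u\in W^{2,\delta}(B_1)$ and $\norm{u}_{W^{2,\delta}(B_1)}\leq C(n,\lambda,\Lambda,\delta)$.
\end{lemma}

Theorem~\ref{th.main} follows by homogeneity. Put $a:=4\norm{u}_{L^\infty}+\norm{f}_{L^\infty}^{1/(1-\gamma)}$. If $a=0$, there is nothing to prove. Otherwise $u/a$ solves \eqref{eq.main} with $f/a^{1-\gamma}$ in place of $f$, and Lemma~\ref{le.norm} gives $\norm{u}_{W^{2,\delta}(B_1)}\leq Ca$.

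\medskip

Lemma~\ref{le.norm} rests on two lemmas, in which its hypotheses remain in force. The first is the only place where the equation is used.

\begin{lemma}\label{le.lip}
Let $\kappa\geq1$. For each $x\in T^-_\kappa$ there is exactly one vertex $Y_\kappa(x)$ such that $(x,Y_\kappa(x))$ is a $\kappa$-contact pair. The map $Y_\kappa$ is pointwise $L$-Lipschitz on $T^-_\kappa$.
\end{lemma}

\begin{proof}
Fix a $\kappa$-contact pair $(x_0,y_0)$. Choose $\rho>0$ such that $12A\rho\leq1-|x_0|$ and, if $y_0\neq x_0$, also $12A\rho\leq|y_0-x_0|$. We show that
\begin{equation}\label{eq.goal}
|y_1-y_0|\leq Lr
\end{equation}
whenever $(x_1,y_1)$ is a $\kappa$-contact pair and $|x_1-x_0|<r<\rho$. Letting $r\downarrow|x_1-x_0|$ then gives both assertions, uniqueness being the case $x_1=x_0$.

Write $y_1-y_0=me$ with $m\geq0$ and $|e|=1$, and put $s(x):=e\cdot(x-x_0)$. Let $P_0$ and $P_1$ be the paraboloids \eqref{eq.pair} of the two pairs. The function $P_1-P_0$ is affine, has gradient $\kappa me$, and is nonnegative at $x_1$. Since $s(x_1)<r$ and $u\geq\max\{P_0,P_1\}$, we have
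\begin{equation}\label{eq.corner}
u-P_0\geq\max\{0,\ \kappa m(s-r)\}\quad\text{in }\overline{B_1}.
\end{equation}
Set
\[
\psi(x):=\frac\kappa2\left(A\,(s(x)+2r)^2-|x-x_0|^2\right),\qquad \varphi:=P_0+\psi,
\]
and let $z$ minimize $u-\varphi$ on the compact set $\{x\in\overline{B_1}:|s(x)|\leq2r\}$. The minimum is negative, because $(u-\varphi)(x_0)=-\psi(x_0)<0$. Hence
\begin{equation}\label{eq.atz}
0\leq(u-P_0)(z)<\psi(z)\leq8\kappa Ar^2 .
\end{equation}
From $\psi(z)>0$ we get $s(z)>-2r$ and $|z-x_0|<4\sqrt A\,r$. In particular $z\in B_1$.

Suppose that $s(z)<2r$. Then $u-\varphi$ has a local minimum at $z$, and
\[
D\varphi(z)=\kappa(y_0-x_0+q),\qquad q:=A(s(z)+2r)e-2(z-x_0).
\]
Here $|q|\leq12Ar$, and $q\neq0$ because $q\cdot e=(A-2)(s(z)+2r)+4r>0$. By the choice of $\rho$, we therefore have $0<|D\varphi(z)|\leq3\kappa$, whether or not $y_0=x_0$. Since $D^2\varphi=\kappa(A\,e\otimes e-2I)$, inequality \eqref{eq.visc} gives
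\[
7\kappa=\kappa\big(\lambda(A-2)-2(n-1)\Lambda\big)=\Pm(D^2\varphi)\leq3\kappa+(3\kappa)^\gamma\leq6\kappa,
\]
a contradiction.

So $s(z)=2r$. Now \eqref{eq.corner} and \eqref{eq.atz} give $\kappa mr\leq8\kappa Ar^2$, which is \eqref{eq.goal}.
\end{proof}

The second lemma is the comparison of volumes.

\begin{lemma}\label{le.tail}
For every $t\geq1$,
\[
|\{\Theta>t\}|\leq\frac{n|B_1|}{\sqrt t}+\frac Kt\int_{\{\Theta\leq t\}}\Theta\,dx .
\]
\end{lemma}

\begin{proof}
Let $|y|<1-t^{-1/2}$, and let $x$ minimize $u+\frac t2|\cdot-y|^2$ on $\overline{B_1}$. Then $\frac t2|x-y|^2\leq u(y)-u(x)\leq\frac12$, so $x\in B_1$. Thus $x\in T^-_t$ and $y=Y_t(x)$. It follows that
\begin{equation}\label{eq.lower}
|Y_t(T^-_t)|\geq(1-t^{-1/2})^n|B_1|\geq|B_1|-\frac{n|B_1|}{\sqrt t}.
\end{equation}

For an upper bound, split $T^-_t=\{1\leq\Theta\leq t\}$ into the sets
\[
E_j:=\{2^{-j-1}t<\Theta\leq2^{-j}t\},\qquad 0\leq j\leq\log_2t .
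\]
With $\kappa:=2^{-j}t$ we have $E_j\subset T^-_\kappa$. By \eqref{eq.mono} and the uniqueness of the vertex,
\[
Y_t(x)=(1-2^{-j})x+2^{-j}Y_\kappa(x)\quad\text{for }x\in E_j .
\]
So $Y_t$ is pointwise $(1+2^{-j}L)$-Lipschitz on $E_j$, by Lemma~\ref{le.lip}. We now use in turn Lemma~\ref{le.vol}, the convexity of $\tau\mapsto(1+\tau L)^n$ on $[0,1]$, and the bound $2^{-j}<2\Theta/t$ on $E_j$:
\[
|Y_t(E_j)|\leq(1+2^{-j}L)^n|E_j|\leq\big(1+2^{-j}(1+L)^n\big)|E_j|
\leq|E_j|+\frac Kt\int_{E_j}\Theta\,dx .
\]
Summing over $j$ gives $|Y_t(T^-_t)|\leq|T^-_t|+\frac Kt\int_{T^-_t}\Theta\,dx$. Together with \eqref{eq.lower} this proves the lemma, since $|B_1|-|T^-_t|=|\{\Theta>t\}|$.
\end{proof}

It remains to integrate in $t$.

\begin{proof}[Proof of Lemma~\ref{le.norm}]
(1) For $R>1$ let $J_R:=\int_{B_1}\min\{\Theta,R\}^\delta dx$, which is finite. By Lemma~\ref{le.tail}, Fubini's theorem and $\delta<1/4$,
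\begin{align*}
J_R&=|B_1|+\delta\int_1^Rt^{\delta-1}|\{\Theta>t\}|\,dt\\
&\leq|B_1|+\frac{n\delta|B_1|}{1/2-\delta}
+K\delta\int_{\{\Theta\leq R\}}\Theta(x)\int_{\Theta(x)}^\infty t^{\delta-2}\,dt\,dx\\
&\leq(n+1)|B_1|+\frac{K\delta}{1-\delta}\,J_R .
\end{align*}
Since $\delta<\sigma$, we have $\frac{K\delta}{1-\delta}\leq\frac{K\delta}{1-\sigma}=\frac\delta\sigma<1$. Absorbing the last term and letting $R\to\infty$ gives \eqref{eq.theta}.

The same bound holds for $-u$. Hence $\Theta_*:=\max\{\Theta_u,\Theta_{-u}\}$ satisfies
\begin{equation}\label{eq.both}
\int_{B_1}\Theta_*^\delta\,dx\leq C
\qquad\text{and}\qquad
|B_1\setminus T_t|=|\{\Theta_*>t\}|\leq Ct^{-\delta}\quad(t\geq1),
\end{equation}
where $C=C(n,\lambda,\Lambda,\delta)$.

(2) The passage from \eqref{eq.both} to derivatives is standard, and we include it for completeness. Fix an integer $k\geq1$ with $T_k\neq\emptyset$. Let $g$ be the supremum of the paraboloids \eqref{eq.pair} over all $k$-contact pairs of $u$, and let $-h$ be the corresponding supremum for $-u$. Then $g\leq u\leq h$ in $B_1$, with equality on $T_k$, and the functions $g+\frac k2|x|^2$ and $-h+\frac k2|x|^2$ are convex.

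By Lemma~\ref{le.alex}, almost every $x\in T_k$ is a density point of $T_k$ at which $g$ and $h$ are twice differentiable. As $h-g$ attains its minimum $0$ at $x$, its Taylor polynomial there is a quadratic form in $z-x$. This form vanishes. Otherwise $h-g$ would be nonzero near $x$ on an open cone with vertex $x$, and $x$ would not be a density point. So $g$ and $h$ have the same Taylor polynomial at $x$, and $u$, which lies between them, is twice differentiable at $x$.

By \eqref{eq.both} the sets $T_k$ cover almost all of $B_1$, so $u$ is twice differentiable a.e. Its derivatives are measurable, being a.e.\ limits of difference quotients. Applying \eqref{eq.pair} to $u$ and $-u$ with $\kappa=\Theta_*(x)$, we obtain
\[
|Du(x)|\leq2\Theta_*(x),\qquad -\Theta_*(x)I\leq D^2u(x)\leq\Theta_*(x)I
\]
for a.e.\ $x\in B_1$. With $|u|\leq1/4$ and \eqref{eq.both}, this yields $\norm{u}_{W^{2,\delta}(B_1)}\leq C(n,\lambda,\Lambda,\delta)$.
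\end{proof}

\end{document}
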